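# Random Weighting and the Exact Cost of Asymptotic Counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a family of $k$-subsets of $\{1,\dots,n\}$ given by an oracle that finds a member of maximum weight, and let $t=k^{-1}\ln|X|$. Barvinok and Samorodnitsky showed that polynomially many calls with random logistic weights give a lower estimate of $t$ that is at least $h(t)$, where $h(t)=t-\ln t-1+o(1)$ for large $t$. For every $\rho\ge0$, we find the best estimate $H(t,\rho)$ that any algorithm can guarantee with $e^{\rho k+o(k)}$ calls. The function $H$ is explicit and does not depend on $n$. We have $H(t,0)=h(t)$, so the logistic estimate is optimal among all adaptive randomized algorithms making subexponentially many calls. For every $\rho>0$ the new estimate is strictly better. Equivalently, for all $0<b<t$ we determine the exact exponent of the number of calls needed to tell $|X|\ge e^{tk}$ from $|X|\le e^{bk}$.

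## 1. Introduction

Suppose that a non-empty family $X$ of $k$-subsets of $\{1,\dots,n\}$ is accessible only through optimization. We may assign real weights to the elements $1,\dots,n$, and an oracle then shows us a member of $X$ of the largest total weight. We want to estimate
$$t=k^{-1}\ln|X|.$$
About $k|X|$ calls suffice to list $X$. At the other extreme, Barvinok and Samorodnitsky [BS07] obtained a useful estimate from polynomially many calls. This leads to the following question.

**(1.1) Problem.** Given $\rho\ge0$, find the best estimate of $t$ that can be guaranteed with $e^{\rho k+o(k)}$ calls.

**(1.2) The logistic estimate.** Let $W(X)$ be the expected maximum weight of a member of $X$ when the weights are independent with the logistic distribution function $(1+e^{-\gamma})^{-1}$. This quantity is denoted $\Gamma(X)$ in [BS07]; here $\Gamma$ is Euler's function. The main theorem of [BS07] states that
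$$h\bigl(k^{-1}W(X)\bigr)\le k^{-1}\ln|X|\le k^{-1}W(X),\qquad\text{where}\quad h(t)=\sup_{0\le\delta<1}\Bigl(\delta t-\ln\frac{\pi\delta}{\sin\pi\delta}\Bigr).$$
Since $W(X)$ can be approximated by a sample mean, polynomially many calls give a number $\tau$ with $h(t)\le\tau\le t$, up to a small error. For large $t$, the estimate may fall short of $t$ by about $\ln t+1$.

It is also proved in [BS07] that no other symmetric distribution of independent weights gives better bounds of this form. That leaves open whether a different use of the oracle can do better, and in particular whether the term $\ln t$ can be removed.

**(1.3) The optimal trade-off.** We solve Problem 1.1. For $0\le\beta\le1$ and $0\le\delta<1$, let
$$\ell(\beta,\delta)=\ln\frac{\Gamma(1+\delta-\beta\delta)\,\Gamma(1-\delta)}{\Gamma(1-\beta\delta)}\qquad\text{and}\qquad h_\beta(t)=\sup_{0\le\delta<1}\bigl(\delta t-\ell(\beta,\delta)\bigr)\quad\text{for } t\ge 0.$$
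Thus $h_0=h$ and $h_1(t)=t$. The answer is
$$H(t,\rho)=\min\Bigl\{t,\ \inf_{0<\beta<1}\Bigl(h_\beta(t)+\frac\rho\beta\Bigr)\Bigr\}.$$
We construct an algorithm that attains $H(t,\rho)$ and prove that no algorithm does better.

At $\rho=0$ we recover $h(t)$. Hence any fixed improvement of the logistic estimate, at any $t>0$, requires exponentially many calls. Every positive exponent, however, gives an improvement. For example, $e^{k/2+o(k)}$ calls reduce the error for large $t$ from $\ln t+1$ to $\ln t-\ln2$. To bring the error down to a constant $g$, the necessary and sufficient number of calls is $\bigl((1+o(1))\,e^{-g}\,t/\ln t\bigr)^k$, where first $k$ and then $t$ tends to infinity.

The precise statements are in Section 3.

**(1.4) Methods.** The algorithm uses skew logistic weights and looks for rare, unusually heavy members of $X$. One such member proves little, since a small family also produces one occasionally. We therefore split the ground set into blocks and run a recursive sieve, which verifies candidates block by block (Sections 5 and 6). An analytic inequality shows that the calls can be distributed among the blocks without loss (Section 4).

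For the lower bound, we hide a random product of Hamming spheres behind a much smaller covering code (Section 7). The densities of the spheres follow a beta distribution.

## 2. Counting with an Optimization Oracle

**(2.1) Optimization Oracle.**

**Input:** Real numbers $\gamma_1,\dots,\gamma_n$.

**Output:** A set $x\in X$ maximizing $\sum_{i\in x}\gamma_i$.

The cost of an algorithm is its worst-case number of calls. Algorithms may be randomized and adaptive, and must work however ties are broken.

The oracle of [BS07] returns only the maximum weight. A maximizer can be recovered from $n+1$ calls to that oracle by fixing the elements one at a time. So for that oracle our lower bound holds as stated, and our upper bound holds with an extra factor $n+1$.

**(2.2) Listing heavy sets.** A function on subsets is *affine* if it has the form $\lambda(x)=a_0+\sum_{i\in x}a_i$. Let $I$ and $O$ be disjoint, and suppose that exactly $p$ sets $x\in X$ satisfy
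$$I\subset x,\qquad x\cap O=\emptyset,\qquad\lambda(x)\ge0.$$
Lawler's method [L72] lists them in at most $1+kp$ calls, as follows.

Add a large constant to the weights of $I$ and subtract it from the weights of $O$. One call then finds the best set $x$ obeying the first two constraints, or shows that there is none. If $\lambda(x)\ge0$, output $x$. Classify the remaining sets by the first element of $x\setminus I$ that they miss, and recurse on these at most $k$ classes.

**(2.3) Earlier work.** Counting through random optimization was developed in [B97], [BS01] and [BS07]. Related bounds for partition functions were found by Hazan and Jaakkola [HJ12], by Balog, Tripuraneni, Ghahramani and Weller [B+17], and by Kuck, Sabharwal and Ermon [KSE18]. The exponential moment bounds of [B+17] are the closest to our Section 5; see Remark 5.3. Hashing gives constant factor approximations, but requires optimization under additional parity constraints [E+13].

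Dell, Lapinskas and Meeks [DLM22], [DLM24] studied a different oracle, which tells whether some member of $X$ is a transversal of $k$ given disjoint sets. For a constant factor approximation, they proved that $k^{O(k)}(\log n)^{4k+18}$ calls suffice and that $\Omega\bigl(k^{-9k}(\log n/\log\log n)^{k-3}\bigr)$ calls are necessary. The ratio $t/\ln t$ in Section 1.3 parallels their lower bound.

Two motivating examples of [BS07] are perfect matchings and common bases of two matroids. Fully polynomial randomized approximation schemes for both have recently been announced [O26a], [O26b]. On the other hand, there is no such scheme for the vertices of a general 0/1 polytope given by inequalities, unless RP = NP [GJ26]. Our results are unconditional and concern what optimization alone can achieve.

## 3. The Trade-off: Results

We begin with the algorithm.

**(3.1) Theorem.** *For every $\rho\ge0$ and $\epsilon>0$ there are a number $k_0$ and a randomized algorithm with the following property. Let $n\ge k\ge k_0$ and let $X$ be a non-empty family of $k$-subsets of $\{1,\dots,n\}$. The algorithm makes at most $e^{(\rho+\epsilon)k}$ calls and, with probability at least $2/3$, outputs a number $\tau$ such that*
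$$H(t,\rho)-\epsilon\le\tau\le k^{-1}\ln|X|,\qquad\text{where}\quad t=\min\bigl\{k^{-1}\ln|X|,\ e^{\sqrt k}\bigr\}.$$

Since $k^{-1}\ln|X|\le\ln n$, the cutoff $e^{\sqrt k}$ has no effect unless $n>\exp\exp\sqrt k$.

Let $0<b<t$. An algorithm *separates $t$ from $b$* if, with probability at least $2/3$, it answers "large" when $|X|\ge e^{tk}$ and "small" when $|X|\le e^{bk}$. Let
$$R(t,b)=\sup_{0\le\beta\le1}\beta\bigl(b-h_\beta(t)\bigr).$$
By the definitions, $R(t,b)\le\rho$ if and only if $b\le H(t,\rho)$.

**(3.2) Theorem.** *For every $0<b<t$ and $\epsilon>0$ there are $N$ and $k_0$ such that for $k\ge k_0$ and $n\ge Nk$, every randomized algorithm that separates $t$ from $b$ makes at least $e^{(R(t,b)-\epsilon)k}$ calls.*

Let $Q_k(t,b)$ be the smallest number of calls that suffices, for every $n$, to separate $t$ from $b$.

**(3.3) Corollary.** *For all $0<b<t$,*
$$\lim_{k\to+\infty}k^{-1}\ln Q_k(t,b)=R(t,b).$$

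*Proof.* Theorem 3.2 gives the lower bound. For the upper bound, take $b<b'<t$ and apply Theorem 3.1 with $\epsilon<b'-b$ and
$$\rho=R(t,b')\le R(t,b)+b'-b.$$
Answer "large" if $\tau>b$. This works because $H(t,\rho)\ge b'$ and $H$ is non-decreasing in $t$. Now let $b'\to b$. ∎

**(3.4) Corollary.** *Let $t>0$.*

1. *If $h(t)<b<t$, then*
$$R(t,b)\ge\frac{(b-h(t))^2}{4(t-h(t))}>0.$$
*So no algorithm with $e^{o(k)}$ calls separates $t$ from $b$ for all $n$.*
2. *We have $H(t,0)=h(t)$, and $H(t,\rho)\ge\min\{t,\ h(t)+\rho\}>h(t)$ for $\rho>0$.*

*Proof.* In Section 4.1 we show that $h(t)<t$ and
$$h(t)\le h_\beta(t)\le h(t)+\beta\bigl(t-h(t)\bigr).$$
This gives Part (2). For Part (1), take $\beta=(b-h(t))/(2t-2h(t))$. ∎

For large $t$ the formulas simplify. Let
$$c(\rho)=\inf_{0<\beta<1}\Bigl(\frac\rho\beta-\ln(1-\beta)\Bigr).$$
Then $c(0)=0$, $c(\rho)\ge2\sqrt\rho$ and $c(1/2)=1+\ln2$.

**(3.5) Proposition.** *For fixed $\rho\ge0$ and $g>0$, as $t\to+\infty$,*
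$$H(t,\rho)=t-\ln t-1+c(\rho)+O(1/t)\qquad\text{and}\qquad R(t,t-g)=\ln t-\ln\ln t-g+o(1).$$

**(3.6) Discussion.** Theorem 3.1 extends the estimate of [BS07] to all budgets. Part (1) of Corollary 3.4 extends the optimality theorem of [BS07] from distributions of weights to arbitrary algorithms.

As in [BS07], optimality refers to bounds that hold for all $n$. Our hard families have $n=Nk$, where $N$ depends on $t$, $b$ and $\epsilon$. We do not determine the trade-off for a prescribed ratio $n/k$.

Proposition 3.5 is proved in Section 4, Theorem 3.1 in Section 6, and Theorem 3.2 in Section 7.

## 4. Distributing the Calls

**(4.1) Preliminaries.** Put $s=\beta\delta$ and $\psi=\Gamma'/\Gamma$. Let $\psi_1,\psi_2,\psi_3$ be the values of $\psi$ at $1+\delta-s$, $1-\delta$ and $1-s$ respectively, and let $\psi_1',\psi_2',\psi_3'$ be the values of $\psi'$ at the same points. Then
$$\partial_\delta\ell=(1-\beta)\psi_1-\psi_2+\beta\psi_3,\qquad\partial_\delta^2\ell=(1-\beta)^2\psi_1'+\psi_2'-\beta^2\psi_3',$$
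$$\partial_\beta\ell=-\delta(\psi_1-\psi_3),\qquad\partial_\beta^2\ell=\delta^2(\psi_1'-\psi_3').$$
The function $\psi'$ is positive and decreasing. Hence $\ell$ is convex in $\delta$, and is concave and non-increasing in $\beta$. Since $\ell(1,\delta)=0$, we get
$$0\le(1-\beta)\ell(0,\delta)\le\ell(\beta,\delta)\le\ell(0,\delta),$$
and therefore $h(t)\le h_\beta(t)\le(1-\beta)h(t)+\beta t$.

If $\beta<1$, then $\partial_\delta^2\ell>0$ and $\partial_\delta\ell$ increases from $0$ to $+\infty$. So for $t>0$ the supremum defining $h_\beta(t)$ is attained at the unique $\delta\in(0,1)$ with $\partial_\delta\ell=t$. This $\delta$ depends smoothly on $\beta$, and $h_\beta(t)<t$.

Both $h_\beta(t)$ and $t-h_\beta(t)$ are non-decreasing in $t$. Hence so are $H(t,\rho)$ and $t-H(t,\rho)$.

With $u=1-\delta$, the functional equation of $\Gamma$ gives
$$\ell(\beta,\delta)=\ln\Bigl(\beta+\frac{1-\beta}u\Bigr)-\int_0^u\bigl(\psi(1+\delta-s+v)-\psi(1+v)\bigr)\,dv.$$
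The integrand lies between $0$ and $\psi(2)-\psi(1)=1$. Thus
$$\ln\Bigl(\beta+\frac{1-\beta}u\Bigr)-u\le\ell(\beta,\delta)\le\ln\Bigl(\beta+\frac{1-\beta}u\Bigr).\tag{4.1.1}$$
Now $t-h_\beta(t)=\inf_u(ut+\ell)$. For $t>1$ and $\beta<1$, minimize $u(t-1)-\ln u$ to get the lower bound below, and take $u=1/t$ to get the upper bound:
$$1+\ln(t-1)+\ln(1-\beta)\le t-h_\beta(t)\le1+\ln t+\ln(1-\beta+1/t).\tag{4.1.2}$$
Finally, for $0<\beta\le1$ put $\beta'=\beta t/(t+1)$. Then $1-\beta+1/t=(1+1/t)(1-\beta')$, and so
$$\frac\rho\beta-\ln(1-\beta+1/t)\ge\frac t{t+1}\Bigl(\frac\rho{\beta'}-\ln(1-\beta')\Bigr)-\frac1t\ge c(\rho)-\frac{c(\rho)+1}t.\tag{4.1.3}$$

*Proof of Proposition 3.5.* The formula for $H$ follows from (4.1.2) and (4.1.3).

Let $A=1+\ln t-g$. Taking $\beta=1-1/A$ in (4.1.2) gives $R(t,t-g)\ge A-\ln A-1+o(1)$. In the other direction, put $v=1-\beta+1/t$. Then
$$\beta\bigl(t-g-h_\beta(t)\bigr)\le A-Av+\ln v-v\ln v+o(1).$$
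If $v\le A^{-1/2}$, this is at most $A-\ln A-1+o(1)$. Otherwise it is at most $A-\sqrt A+O(1)$. It remains to note that $A-\ln A-1=\ln t-\ln\ln t-g+o(1)$. ∎

We call a triple $(t,\rho,b)$ with $t,\rho\ge0$ *admissible* if for some $0\le\delta<1$ we have
$$\beta\bigl(b-\delta t+\ell(\beta,\delta)\bigr)\le\rho\qquad\text{for all }0\le\beta\le1.$$
The main result of this section assigns two admissible triples to each block. The first will be used to find candidates and the second to verify them.

**(4.2) Theorem.** *For every $\rho\ge0$ and $0<\epsilon<1$ there is $K\ge1$ with the following property. For any $r$ and any $t_1,\dots,t_r\ge0$ with average $t$, there are numbers $\rho_j\ge\epsilon$ and $b_j\in\mathbb R$ such that*
$$\frac1r\sum_j\rho_j\le\rho+2\epsilon,\qquad\frac1r\sum_jb_j\ge H(t,\rho)-\epsilon,$$
*and all the triples $(t_j,\rho_j,b_j)$ and $(t_j,K,b_j+K)$ are admissible.*

We need two lemmas.

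**(4.3) Lemma.** *Fix $0<\omega<1$ and let $\Lambda(\beta)=\beta\,\ell(\beta,1-\omega/\beta)$ for $\omega\le\beta\le1$. Then $\Lambda'(\beta)/(\beta-\omega)$ is decreasing on $(\omega,1]$.*

*Proof.* Put $u=\omega/\beta$, $\delta=1-u$ and $s=\beta\delta=\beta-\omega$. We must show that $\Lambda'-s\Lambda''>0$. Since $d\delta/d\beta=u/\beta$ and $ds/d\beta=1$, we have
$$\Lambda'=\ell+u(\psi_1-\psi_2)-\beta(\psi_1-\psi_3),$$
$$\beta\Lambda''=(u-\beta)^2\psi_1'+u^2\psi_2'-\beta^2\psi_3'-2\beta(\psi_1-\psi_3).$$
We use the series
$$\psi(a)-\psi(a')=\sum_{j\ge0}\Bigl(\frac1{j+a'}-\frac1{j+a}\Bigr),\qquad\psi'(a)=\sum_{j\ge0}\frac1{(j+a)^2}.$$
For $j\ge1$ write $q_j=j+\delta-s$, $A_j=uq_j/(j-\delta)$ and $B_j=\beta q_j/(j-s)$. Then
$$\Lambda'-s\Lambda''=\ell+\delta\sum_{j\ge1}q_j^{-2}\Bigl(A_j(2-\beta-A_j)+B_j(1-2u+B_j)-(u-\beta)^2\Bigr).$$
As $\ell\ge0$, it suffices to show that each term of the sum is positive.

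First, $u\le A_j\le1+\delta(1-\beta)$. So the numbers $A_j$ and $2-\beta-A_j$ are both at least $u(1-\beta)$, and their sum is $2-\beta$. Hence
$$A_j(2-\beta-A_j)\ge u(1-\beta)\bigl(2-\beta-u(1-\beta)\bigr)\ge u(1-\beta).$$
Second, $B_j=\beta+v$ with $v=s/(j-s)$, and
$$B_j(1-2u+B_j)-(u-\beta)^2=\beta-u^2+v(1-2u+2\beta+v).$$
Here
$$v(1-2u+2\beta+v)\ge-v(1-v)\ge-\frac v{1+v}=-\frac sj\ge-s.$$
Altogether, the bracket is at least $u(1-\beta)+\beta-u^2-s=u\delta>0$. ∎

Let
$$\Psi(\beta,t)=\beta\bigl(t-h_\beta(t)\bigr)=\inf_{0\le\delta<1}\beta\bigl((1-\delta)t+\ell(\beta,\delta)\bigr).$$

**(4.4) Lemma.** *If $t_1,\dots,t_r\ge0$ have average $t$ and $0\le\beta_j\le\beta^*\le1$ for all $j$, then*
$$\frac1r\sum_j\Psi(\beta_j,t_j)\le\max_{0\le\beta\le\beta^*}\Psi(\beta,t).$$

*Proof.* We may assume that $t>0$ and $\beta^*>0$. The function $\Psi(\cdot,t)$ is upper semicontinuous, vanishes at $0$ and $1$, and is positive and smooth in between. So the maximum is attained at some $\beta_0\in(0,1)$. Let $\delta_0$ attain the infimum defining $\Psi(\beta_0,t)$, put $\omega=\beta_0(1-\delta_0)$, and define $\Lambda$ as in Lemma 4.3.

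Taking $\delta=1-\omega/\beta$ gives
$$\Psi(\beta,t')\le\omega t'+\Lambda(\beta)\qquad\text{for }\omega\le\beta\le1\text{ and }t'\ge0,$$
with equality at $(\beta_0,t)$. Hence $\Lambda'(\beta_0)=\partial_\beta\Psi(\beta_0,t)$. This derivative is non-negative, and it is zero if $\beta_0<\beta^*$. By Lemma 4.3, $\Lambda(\beta)\le\Lambda(\beta_0)$ for $\omega\le\beta\le\beta^*$.

For $\beta<\omega$ we have $\Psi(\beta,t')\le\beta t'\le\omega t'$. So in all cases
$$\Psi(\beta_j,t_j)\le\omega t_j+\Lambda(\beta_0).$$
The average of the right-hand side is $\Psi(\beta_0,t)$. ∎

*Proof of Theorem 4.2.* Let $c=c(\rho)$, $T=\max\{2,\ e^c,\ (c+3)/\epsilon\}$ and $K=T/\epsilon$. Observe that $(t_j,K,b_j+K)$ is admissible if, for some $\delta$,
$$b_j-\delta t_j+\ell(\beta,\delta)\le(1-\beta)K\qquad\text{for all }0\le\beta\le1.\tag{4.2.1}$$

*Case $t>T$.* Take
$$\delta=1-1/t,\qquad\rho_j=\rho+\epsilon,\qquad b_j=\delta t_j-\ln t+c-(c+1)/t.$$
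By (4.1.2), $H(t,\rho)\le t-1-\ln(t-1)+c$. So the average of the $b_j$ is at least $H(t,\rho)-(c+3)/t\ge H(t,\rho)-\epsilon$. By (4.1.1),
$$b_j-\delta t_j+\ell(\beta,\delta)\le c-(c+1)/t+\ln(1-\beta+1/t).$$
The right-hand side is at most $\rho/\beta$ by (4.1.3), so $(t_j,\rho_j,b_j)$ is admissible. Since $\ln v\le v-1$, it is also at most
$$e^c(1-\beta+1/t)-1\le(1-\beta)K,$$
which gives (4.2.1).

*Case $t\le T$.* Let $g=t-H(t,\rho)\ge0$. Then $\Psi(\beta,t)-\beta g\le\rho$ for all $0\le\beta\le1$. Consider
$$F=\frac1r\sum_j\beta_j\bigl((1-\delta_j)t_j+\ell(\beta_j,\delta_j)-g_j\bigr),$$
where $\beta_j\in[0,1]$, $\delta_j\in[0,1)$, and the $g_j\ge0$ have average $g$.

By Section 4.1, $F$ is convex in $(\delta_j,g_j)_j$ and concave in $(\beta_j)_j$. We use Sion's theorem [S58]: for a continuous convex-concave function on a product of two convex sets, one of them compact, the infimum and supremum commute. Together with Lemma 4.4, it gives
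$$\inf_{\delta_j,g_j}\ \max_{\beta_j}F=\max_{\beta_j}\Bigl(\frac1r\sum_j\Psi(\beta_j,t_j)-g\max_j\beta_j\Bigr)\le\max_{0\le\beta\le1}\bigl(\Psi(\beta,t)-\beta g\bigr)\le\rho.$$
Choose $\delta_j$ and $g_j$ within $\epsilon$ of the infimum, and put
$$\rho_j=\epsilon+\max_{0\le\beta\le1}\beta\bigl((1-\delta_j)t_j+\ell(\beta,\delta_j)-g_j\bigr),\qquad b_j=(1-1/K)t_j-g_j.$$
Then $\rho_j\ge\epsilon$, and both averages satisfy the required bounds. The triple $(t_j,\rho_j,b_j)$ is admissible because $b_j\le t_j-g_j$. Finally, (4.2.1) holds with $\delta=1-1/K$, since $g_j\ge0$ and $\ell(\beta,1-1/K)\le(1-\beta)K$ by (4.1.1). ∎

## 5. The Skew Logistic Measure

For $0<s<1$, let $\mu_s$ be the law of
$$\gamma=\ln\frac{1-v}v,\qquad\text{where }v\text{ has density }(1-s)(1-v)^{-s}\text{ on }(0,1).$$
Its distribution function is $(1+e^{-\gamma})^{s-1}$, so the limit $s\to0$ is the logistic measure. Euler's beta integral gives
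$$\mathbf E\,e^{\sigma\gamma}=e^{\ell(s/\sigma,\,\sigma)}\qquad\text{for }s\le\sigma<1.$$

We use these measures to construct a random half-space that rarely contains a given set, but meets every large family reasonably often.

**(5.1) Theorem.** *For every $0<\rho_-\le\rho_+$ there are $C\ge1$ and $m_0$ such that the following holds. Let $m\ge m_0$, let $V$ be a finite set, and let $(t,\rho,b)$ be admissible with $\rho_-\le\rho\le\rho_+$. Then there is a random affine function $\lambda$ on the subsets of $V$ such that:*

1. *$\mathbf E\,e^{\lambda(y)}=e^{-bm}$ for every $y\subset V$;*
2. *for every family $Y$ of $m$-subsets of $V$ with $|Y|\ge e^{tm}$,*
$$\mathbf P\Bigl\{\max_{y\in Y}\lambda(y)\ge0\Bigr\}\ge\frac{e^{-\rho m}}{Cm}.$$

Order $V$ and let $Y$ be a non-empty family of subsets of $V$. For $y\in Y$ and $i\in V$, consider the members of $Y$ that agree with $y$ on all elements preceding $i$. Let $p_i=p_i(y)$ be the fraction of them that contain $i$. Then
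$$\prod_{i\in y}p_i\prod_{i\notin y}(1-p_i)=|Y|^{-1}.\tag{5.1.1}$$
Choose $y\in Y$ uniformly at random, let $E_i$ be independent standard exponential variables, and put
$$S(s)=\sum_{i\in y}\ln\bigl(p_i^{-1}e^{E_i/(1-s)}-1\bigr).$$

**(5.2) Lemma.** *Let the weights $\gamma_i$ be independent with law $\mu_s$. For every non-negative non-decreasing function $f$,*
$$\mathbf E\,f\Bigl(\max_{y\in Y}\sum_{i\in y}\gamma_i\Bigr)\ge|Y|^s\,\mathbf E\bigl[e^{-sS(s)}f(S(s))\bigr].$$

*Proof.* Write $\gamma_i=\ln((1-v_i)/v_i)$. Build a member of $Y$ by going through $V$ in order, computing $p_i$ from the decisions already made, and including $i$ exactly when $v_i<p_i$.

A given $y$ is obtained when $v_i<p_i(y)$ for $i\in y$ and $v_i\ge p_i(y)$ for $i\notin y$. For $i\notin y$, this condition has probability $(1-p_i)^{1-s}$. For $i\in y$, substitute $v_i=p_iw_i$ with $0<w_i<1$. Then
$$(1-s)(1-v_i)^{-s}\,dv_i=e^{-s\gamma_i}\,p_i^{1-s}\,(1-s)w_i^{-s}\,dw_i,$$
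and $(1-s)w^{-s}$ is the density of $e^{-E_i/(1-s)}$.

By (5.1.1), the outcome $y$ contributes $|Y|^{s-1}\mathbf E\bigl[e^{-sS(s)}f(S(s))\mid y\bigr]$ to the expected value of $f$ at the weight of the constructed set. Sum over $y$, and use that this weight is at most the maximum. ∎

*Proof of Theorem 5.1.* Let $s_0=\min\{1/2,\ \rho_-/6\}$. Choose $1/2\le s_1<1$ so that
$$\mathbf E\ln\bigl(e^{E_i/(1-s_1)}-1\bigr)>4+2\rho_+,$$
and put $s_2=(1+s_1)/2$. Draw $s$ uniformly from $[s_0,s_2]$, and then draw independent weights $\gamma_i$ from $\mu_s$. With $\delta$ from the definition of admissibility and $\sigma=\max\{s,\delta\}$, define
$$\lambda(y)=\sum_{i\in y}\bigl(\sigma\gamma_i-\ell(s/\sigma,\sigma)\bigr)-bm.$$
Part (1) holds conditionally on each $s$.

We claim that an $m$-set $y$ of weight at least $m(t+\rho/s)$ has $\lambda(y)\ge0$. If $s\le\delta$, this is admissibility at $\beta=s/\delta$. If $s>\delta$, then
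$$\lambda(y)/m\ge st+\rho-b\ge\delta t+\rho-b\ge0$$
by admissibility at $\beta=1$.

For Part (2), we may assume that $|Y|=\lceil e^{tm}\rceil$. Put $\Delta(s)=S(s)-m(t+\rho/s)$. By the claim and Lemma 5.2,
$$\mathbf P\Bigl\{\max_{y\in Y}\lambda(y)\ge0\Bigr\}\ge e^{-\rho m}\,\mathbf E\int_{s_0}^{s_2}e^{-s\Delta(s)}\,\mathbf 1\{\Delta(s)\ge0\}\,ds.\tag{5.1.2}$$

Consider the event that
$$\sum_{i\in y}E_i\le2m,\qquad\sum_{i\in y}\ln\bigl(e^{E_i/(1-s_1)}-1\bigr)\ge(4+2\rho_+)m,\qquad\sum_{i\notin y}\ln\frac1{1-p_i}\le4m.$$
The last sum has expectation
$$\mathbf E\sum_{i\in V}(1-p_i)\ln\frac1{1-p_i}\le\mathbf E\sum_{i\in V}p_i=m.$$
By Markov's inequality and the law of large numbers, the event has probability at least $1/2$ for $m\ge m_0$.

On this event, (5.1.1) gives $\ln|Y|-4m\le\sum_{i\in y}\ln(1/p_i)\le\ln|Y|$. Consequently,
$$S(s_0)\le\ln|Y|+4m\qquad\text{and}\qquad S(s_1)\ge\ln|Y|+2\rho_+m,$$
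so $\Delta(s_0)<0\le\Delta(s_1)$. Moreover, since $E/(1-e^{-E})\le1+E$, on $[s_0,s_2]$ we have
$$0<\Delta'(s)\le\sum_{i\in y}\frac{1+E_i}{(1-s)^2}+\frac{m\rho}{s^2}\le C_1m,$$
where $C_1$ depends only on $\rho_\pm$. Hence, for large $m$, we have $0\le\Delta\le C_1$ on a subinterval of $[s_0,s_2]$ of length $1/m$. So the right-hand side of (5.1.2) is at least $e^{-\rho m-C_1}/(2m)$. ∎

**(5.3) Remark.** Taking $f(a)=e^{sa}$ in Lemma 5.2 gives
$$\mathbf E\exp\Bigl(s\max_{y\in Y}\sum_{i\in y}\gamma_i\Bigr)\ge|Y|^s.$$
After a change of variables, this is the Boolean case of the Fréchet bound of [B+17]. The element-by-element threshold rule underlies the induction in [BS07]. What Theorem 5.1 adds is a tail bound at a prescribed probability.

## 6. The Upper Bound

Fix $\rho\ge0$ and $0<\epsilon<1$. Take $K$ from Theorem 4.2 and let $r=\lceil K/\epsilon\rceil$. Implied constants in this section depend only on $\rho$ and $\epsilon$. For now, assume that $k=rm$ with $m$ large.

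Let $V_1,\dots,V_r$ be a partition of $\{1,\dots,n\}$. A *$j$-prefix* is a subset $z$ of $V_1\cup\dots\cup V_j$. We write $X_z$ for the family of those $x\in X$ whose intersection with this union is $z$. The *children* of a $(j-1)$-prefix $z$ are the $j$-prefixes $z\cup y$ with $y\subset V_j$.

We say that $X$ *contains a tree with profile* $(t_1,\dots,t_r)$ if some prefixes can be declared *good* so that:

- the $0$-prefix is good;
- every good $(j-1)$-prefix $z$ has at least $e^{t_jm}$ good children $z\cup y$ with $|y|=m$;
- every good $r$-prefix belongs to $X$.

**(6.1) Theorem.** *For every partition and every profile of non-negative numbers with average $\bar t$, there are a randomized test and numbers*
$$M\ge e^{(H(\bar t,\rho)-\epsilon)k}k^{-O(1)},\qquad U\le e^{(\rho+3\epsilon)k}k^{O(1)},$$
*such that for every $X$:*

1. *the test accepts with probability at most $|X|/M$;*
2. *its expected number of calls is at most $U(1+|X|/M)$;*
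3. *if $X$ contains a tree with this profile, the test accepts with probability at least $0.9$.*

*Proof.* Take $\rho_j$ and $b_j$ from Theorem 4.2. Apply Theorem 5.1 on $V_j$, with $\rho_-=\epsilon$ and $\rho_+=\max\{K,\ r(\rho+2\epsilon)\}$. The triple $(t_j,\rho_j,b_j)$ gives a random function $\lambda_j$, and the triple $(t_j,K,b_j+K)$ gives a random function $\lambda_j'$. Put
$$\eta=2^{-r}/20,\qquad N_j=\bigl\lceil Cme^{\rho_jm}\ln(1/\eta)\bigr\rceil,\qquad N'=\bigl\lceil Cme^{Km}\ln(1/\eta)\bigr\rceil.$$
Let $Y$ be any family of at least $e^{t_jm}$ subsets of $V_j$ of size $m$. With probability at least $1-\eta$, one of $N_j$ independent copies of $\lambda_j$ is non-negative somewhere on $Y$. The same holds for $N'$ copies of $\lambda_j'$.

Let $D_j=e^{(b_j+K)m}/N'$ and $M_j=D_{j+1}\cdots D_r$, with $M_r=1$. For every $y\subset V_j$,
$$\mathbf E\,e^{\lambda_j(y)}\le1/D_j\qquad\text{and}\qquad N'\,\mathbf E\,e^{\lambda_j'(y)}=1/D_j.\tag{6.1.1}$$

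A *$j$-score* is a function on $j$-prefixes that is affine on the prefixes containing a given set and avoiding another given set, and equals $-\infty$ elsewhere. For example, let $\chi_z$ be the score equal to $0$ at $z$ and $-\infty$ elsewhere. If $\lambda$ is a $(j-1)$-score, then $\lambda+\lambda_j$ denotes the $j$-score $z\cup y\mapsto\lambda(z)+\lambda_j(y)$.

We define procedures $\mathrm{List}_j(\lambda)$, which take a $j$-score and return a set of $j$-prefixes. The procedure $\mathrm{List}_r(\lambda)$ lists all $x\in X$ with $\lambda(x)\ge0$, as in Section 2.2. For $1\le j\le r$, the procedure $\mathrm{List}_{j-1}(\lambda)$ has two steps, each using fresh randomness.

**Search.** For $N_j$ independent copies of $\lambda_j$, run $\mathrm{List}_j(\lambda+\lambda_j)$. Call a $(j-1)$-prefix $z$ a *candidate* if $\lambda(z)\ge0$ and some child of $z$ was returned.

**Verification.** For each candidate $z$, run $\mathrm{List}_j(\chi_z+\lambda_j')$ for $N'$ independent copies of $\lambda_j'$. Return $z$ if at least one of these runs returns something.

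For a $j$-score $\lambda$, let
$$\|\lambda\|_j=M_j^{-1}\sum_ze^{\lambda(z)}|X_z|,$$
where the sum is over $j$-prefixes. Define $A_r=1$, $U_r=k$, $\eta_r=0$, and
$$A_{j-1}=N_jA_j,\qquad U_{j-1}=(N_j+1)U_j+N_jN'A_j,\qquad\eta_{j-1}=2(\eta+\eta_j).$$
We prove the following by downward induction on $j$.

- **(a)** $\mathrm{List}_j(\lambda)$ returns a given $z$ with probability at most $e^{\lambda(z)}|X_z|/M_j$.
- **(b)** Its expected number of calls is at most $A_j+U_j\|\lambda\|_j$.
- **(c)** If $z$ is good and $\lambda(z)\ge0$, then $z$ is returned with probability at least $1-\eta_j$.

For $j=r$ these follow from Section 2.2. Suppose that they hold for $j$. Since $|X_z|=\sum_y|X_{z\cup y}|$, (6.1.1) gives
$$\mathbf E\|\lambda+\lambda_j\|_j\le\|\lambda\|_{j-1}\qquad\text{and}\qquad N'\,\mathbf E\|\chi_z+\lambda_j'\|_j=|X_z|/M_{j-1}.$$

By (a) at level $j$, a candidate $z$ passes verification with probability at most $|X_z|/M_{j-1}$. Candidates have $e^{\lambda(z)}\ge1$, so (a) holds at level $j-1$.

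For (b), the search has expected cost at most $N_jA_j+N_jU_j\|\lambda\|_{j-1}$. By (a), it produces at most $N_j\|\lambda\|_{j-1}$ candidates on average. Verifying $z$ has expected cost at most
$$N'A_j+U_j|X_z|/M_{j-1}.$$
We sum the first term over the candidates and the second over all $z$ with $\lambda(z)\ge0$. The total expected cost of verification is then at most $(N_jN'A_j+U_j)\|\lambda\|_{j-1}$. This proves (b).

For (c), let $z$ be good with $\lambda(z)\ge0$. With probability at least $1-\eta$, some copy of $\lambda_j$ is non-negative at some $y$ for which $z\cup y$ is good. Conditionally on the copies, the corresponding run returns $z\cup y$ with probability at least $1-\eta_j$. So the search misses $z$ with probability at most $\eta+\eta_j$. The same bound holds for the verification, and (c) follows.

The test runs $\mathrm{List}_0(0)$ and accepts if the output is non-empty. Take $M=M_0$ and $U=\max\{A_0,U_0\}$. Since $\|0\|_0=|X|/M$ and $\eta_0\le2^{r+1}\eta=0.1$, Parts (1)–(3) follow. Finally, the definitions and recurrences give
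$$M=\prod_j\frac{e^{(b_j+K)m}}{N'}\qquad\text{and}\qquad U\le(k+rN')\prod_j(N_j+1).$$
The stated bounds follow from Theorem 4.2 and $Km\le\epsilon k$. ∎

The crucial point is that the verification cost $N'$ enters $U$ only once, rather than once for each block.

*Proof of Theorem 3.1.* It suffices to prove the theorem with a constant multiple of $\epsilon$ in place of $\epsilon$.

*The algorithm.* Draw $6(k+1)^r$ independent partitions, each assigning the elements to the $r$ blocks uniformly and independently. For each partition, consider all profiles of non-negative multiples of $\epsilon$ with average at most $e^{\sqrt k}$. This gives $P=e^{O(\sqrt k)}$ tests of Theorem 6.1.

Run every test, interrupting it after $40PU$ calls. A test *succeeds* if it accepts or is interrupted. Output the largest value of $k^{-1}\ln\bigl(M/(20P)\bigr)$ over the successful tests, or $0$ if there are none. The total number of calls is at most $e^{(\rho+3\epsilon)k+O(\sqrt k)}$.

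*The upper estimate.* If $M>20P|X|$, then the test accepts with probability at most $1/(20P)$. By Markov's inequality, it is interrupted with probability at most $1/(20P)$. Hence $\tau\le k^{-1}\ln|X|$ with probability at least $0.9$.

*The lower estimate.* Let $t$ be any number with $0\le t\le\min\{k^{-1}\ln|X|,\ e^{\sqrt k}\}$. A fixed $k$-set has exactly $m$ elements in each block with probability at least $\kappa=(k+1)^{-r}$, because this is the most likely of at most $(k+1)^r$ outcomes.

So with probability at least $\kappa/2$, a random partition splits at least a fraction $\kappa/2$ of $X$ evenly. With probability at least $1-e^{-3}$, one of our partitions does so. Fix it, and choose a non-empty family $X'\subset X$ of evenly split sets with
$$\kappa e^{tk}/2\le|X'|\le e^{tk}.$$

We prune $X'$ for $j=r,r-1,\dots,1$. For each $(j-1)$-prefix $z$ of a member of the current family, let $d(z)$ be the number of its children that are also such prefixes. Group the $z$ by the multiple $t_j$ of $\epsilon$ for which
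$$e^{t_jm}\le d(z)<e^{(t_j+\epsilon)m}.$$
There are at most $1+rt/\epsilon$ groups. Keep only the sets whose prefix lies in the group carrying the most sets. Later steps do not change $d(z)$ for any surviving $z$.

The final family $X''$ is a tree with profile $(t_1,\dots,t_r)$, and its average $\bar t$ satisfies
$$e^{\bar tk}\le|X''|\le e^{(\bar t+\epsilon)k},\qquad e^{tk-O(\sqrt k)}\le|X''|\le e^{tk}.$$
Hence $t-2\epsilon\le\bar t\le t$ for large $k$. The corresponding test succeeds with probability at least $0.9$. In that case, since $t-H(t,\rho)$ is non-decreasing in $t$,
$$\tau\ge H(\bar t,\rho)-\epsilon-O(k^{-1/2})\ge H(t,\rho)-4\epsilon.$$
The total probability of failure is at most $0.2+e^{-3}<1/3$.

*Divisibility.* If $r$ does not divide $k$, adjoin the same set of fewer than $r$ new elements to every member of $X$, so that the new size $k'$ is divisible by $r$. Run the algorithm and multiply its output by $k'/k$. Applying the above with $tk/k'$ in place of $t$, we get
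$$t-\tau\le(k'/k)\bigl(t-H(t,\rho)+4\epsilon\bigr).$$
By (4.1.2), $t-H(t,\rho)=O(\sqrt k)$, so the additional error is $O(k^{-1/2})$. ∎

## 7. The Lower Bound

We first construct a random large family whose members are unlikely to be concentrated in any prescribed part of the ground set. Write
$$\operatorname{ent}(p)=-p\ln p-(1-p)\ln(1-p).$$

**(7.1) Theorem.** *Let $t>0$, $0<\beta<1$ and $\epsilon>0$. There is an integer $N\ge2$ such that for all large $k$ and $n=Nk$ there is a random family $Y$ of $k$-subsets of $\{1,\dots,n\}$ with the following properties. We always have $|Y|\ge e^{tk}$, and for all $\phi_1,\dots,\phi_n\in[0,1]$ with sum $k$,*
$$\mathbf E\max_{y\in Y}\prod_{i\in y}\bigl(N\phi_ie^{\phi_i}\bigr)^\beta\le e^{\beta(h_\beta(t)+\epsilon)k}.$$

The family $Y$ is a product of Hamming spheres. The next lemma supplies their densities $p$.

**(7.2) Lemma.** *Let $0<\beta,\delta<1$ and $s=\beta\delta$. Put $L=e^{\ell(\beta,\delta)}$, $a=(1-\beta)/L$ and $p=p(\xi)=(1+\xi^{1/\delta})^{-1}$. Then*
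$$a\int_0^\infty\frac{p\,d\xi}{(1-p)^s}=1,\qquad a\int_0^\infty\Bigl(\frac1{(1-p)^s}-1\Bigr)d\xi=\beta,\qquad a\int_0^\infty\frac{\operatorname{ent}(p)\,d\xi}{(1-p)^s}=\partial_\delta\ell(\beta,\delta).$$

*Proof.* We have $\xi=p^{-\delta}(1-p)^\delta$ and $|d\xi|=\delta p^{-\delta-1}(1-p)^{\delta-1}dp$. In terms of Euler's beta function,
$$L=(\delta-s)\,\mathrm B(1-\delta,\delta-s)=(1-s)\,\mathrm B(1-\delta,1+\delta-s).$$
Hence $a\,p(1-p)^{-s}|d\xi|$ is the beta distribution with parameters $1-\delta$ and $\delta-s$. This proves the first identity. It also shows that the term $-p\ln p$ contributes $\psi_3-\psi_2$ to the third, in the notation of Section 4.1.

For the rest, we integrate by parts:
$$\int_0^\infty F(p)\,d\xi=\int_0^1p^{-\delta}(1-p)^\delta F'(p)\,dp.$$
The boundary terms vanish for both functions $F$ below. For $F=(1-p)^{-s}-1$, the integral is $s\,\mathrm B(1-\delta,\delta-s)=\beta/a$. For $F=-(1-p)^{1-s}\ln(1-p)$, it is
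$$\int_0^1p^{-\delta}(1-p)^{\delta-s}\bigl(1+(1-s)\ln(1-p)\bigr)dp=\frac L{1-s}\Bigl(1+(1-s)\bigl(\psi_1-\psi(2-s)\bigr)\Bigr)=L(\psi_1-\psi_3).$$
So the third expression equals $\psi_3-\psi_2+(1-\beta)(\psi_1-\psi_3)=\partial_\delta\ell$. ∎

*Proof of Theorem 7.1.* Let $t'=t+\epsilon/2$. Choose $\delta$ with $\partial_\delta\ell(\beta,\delta)=t'$, and keep the notation of Lemma 7.2. Then
$$st'-\beta\ln L=\beta h_\beta(t')\le\beta\bigl(h_\beta(t)+\epsilon/2\bigr).$$

*Discretization.* For small $\eta>0$ and $1\le j\le J=\lceil\eta^{-2}\rceil$, put
$$\xi_j=j\eta,\qquad p_j=p(\xi_j),\qquad\theta_j=w(1-p_j)^{-s},$$
where $w$ is determined by $\sum_j\theta_jp_j=1$.

Each integrand in Lemma 7.2 is continuous and is dominated by a decreasing integrable function of $\xi$; for the third, use $\operatorname{ent}(p)\le p\ln(e/p)$. So the Riemann sums converge, and as $\eta\to0$,
$$\beta':=\frac{\beta w}{a\eta}\to\beta,\qquad\sum_j(\theta_j-w)\to\beta,\qquad\mathcal E:=\sum_j\theta_j\operatorname{ent}(p_j)\to t'.$$
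Fix $\eta$ so small that $\mathcal E>t$ and
$$s\mathcal E-\beta\ln L+\beta'e^\eta-\sum_j(\theta_j-w)<\beta\bigl(h_\beta(t)+\epsilon\bigr).\tag{7.1.1}$$

*The family.* Let $\Theta=\sum_j\theta_j$, and let $N>\Theta$ be large. Choose integers $n_j=\theta_jk+O(1)$ and $k_j=\theta_jp_jk+O(1)$ with $\sum_jk_j=k$. Let $U_1,\dots,U_J$ be uniformly random disjoint subsets of $\{1,\dots,n\}$ with $|U_j|=n_j$.

Let $Y$ consist of the $k$-sets having exactly $k_j$ elements in each $U_j$. Then
$$|Y|=\prod_j\binom{n_j}{k_j}=e^{\mathcal Ek+o(k)}\ge e^{tk}$$
for large $k$.

*The expectation.* Put $z_i=N\phi_ie^{\phi_i}$ and $f_j(z)=\max\{1,Lz/\xi_j\}^\beta$. Every $y\in Y$ satisfies
$$\prod_{i\in y}z_i^\beta\le L^{-\beta k}\prod_j\xi_j^{\beta k_j}\cdot Z,\qquad\text{where}\quad Z=\prod_j\prod_{i\in U_j}f_j(z_i).\tag{7.1.2}$$
Let $\Xi(z)=w\sum_j(f_j(z)-1)$. Comparing the sum with an integral, we get
$$\Xi(z)\le\frac w\eta\int_0^{Lz}\bigl((Lz/\xi)^\beta-1\bigr)d\xi=\beta'z.$$
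Also $\Xi(z)\le C_2z^\beta$, where $C_2$ does not depend on $N$.

We use the first bound when $\phi_i\le\eta$ and the second when $\phi_i>\eta$. Since $\beta<1$, for $N$ large enough both give $\Xi(z_i)\le\beta'e^\eta N\phi_i$. Therefore,
$$\prod_{i=1}^n\Bigl(1+\frac wN\sum_jf_j(z_i)\Bigr)\le\exp\Bigl(wJk+\frac1N\sum_i\Xi(z_i)\Bigr)\le\exp\bigl(wJk+\beta'e^\eta k\bigr).$$
Let $n_*=\sum_jn_j$. The expansion of the product on the left contains the term $(w/N)^{n_*}Z$ for every choice of $(U_1,\dots,U_J)$. There are at least $(n-n_*)^{n_*}/\prod_jn_j!$ such choices. Hence
$$\mathbf EZ\le e^{wJk+\beta'e^\eta k}\Bigl(1-\frac{n_*}n\Bigr)^{-n_*}\prod_j\frac{n_j!}{(wk)^{n_j}}.$$
By Stirling's formula, uniformly in $\phi$,
$$k^{-1}\ln\mathbf EZ\le\beta'e^\eta-\sum_j(\theta_j-w)+\sum_j\theta_j\ln\frac{\theta_j}w-\Theta\ln\Bigl(1-\frac\Theta N\Bigr)+o(1).$$
Finally,
$$\beta p_j\ln\xi_j+\ln(\theta_j/w)=sp_j\ln\frac{1-p_j}{p_j}-s\ln(1-p_j)=s\operatorname{ent}(p_j).$$
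So by (7.1.2), $k^{-1}\ln\mathbf E\max_y\prod_{i\in y}z_i^\beta$ is at most the left-hand side of (7.1.1) plus $-\Theta\ln(1-\Theta/N)+o(1)$. Choosing $N$ and then $k$ large completes the proof. ∎

We now hide $Y$ behind a small family. The ingredients are two standard devices: a random covering code, and a comparison of the runs of an algorithm on two inputs.

*Proof of Theorem 3.2.* Fix $0<\beta<1$ and $0<\epsilon<b$, and take $N$ and $Y$ from Theorem 7.1. We may assume that $n=Nk$, leaving any further elements unused.

Let the oracle break ties by maximizing $\sum_{i\in x}2^{-i}$. This amounts to a small perturbation of the weights that does not depend on $X$. So we may assume that in each call all subsets have distinct weights.

*Types.* Choose $0<\alpha<1$ with $2\alpha\ln(eN/\alpha)<\epsilon$. Put $d=\lceil\alpha k\rceil$ and $G=(d+1)^{\lceil N/\alpha\rceil}$, so $G$ is polynomial in $k$.

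Given an ordering of the ground set, cut it into consecutive bins of size $d$, the last possibly smaller. The *type* of a $k$-set $y$ records its number of elements in each bin. There are at most $G$ types. For an element $i$, let $\phi_i$ be the fraction of its bin occupied by $y$. Then $\phi$ depends only on the type, and $\sum_i\phi_i=k$. Call the type *ordinary* if
$$\prod_{i\in y}N\phi_ie^{\phi_i}\le e^{(b-\epsilon)k}.$$
The left-hand side also depends only on the type.

We use the inequalities
$$\binom q{\phi q}\ge\frac{e^{q\operatorname{ent}(\phi)}}{q+1},\qquad\operatorname{ent}(\phi)\ge\phi\Bigl(\ln\frac1\phi+1-\phi\Bigr),\qquad\binom nk\le(eN)^k.$$
They show that the fraction of $k$-sets having the same type as $y$ is at least
$$G^{-1}\prod_{i\in y}\bigl(N\phi_ie^{\phi_i}\bigr)^{-1}.$$
For an ordinary type, this is at least $G^{-1}e^{-(b-\epsilon)k}$.

*The small family.* Draw $\lceil n^2Ge^{(b-\epsilon)k}\rceil$ independent uniformly random $k$-sets. They miss a given ordinary type with probability at most $e^{-n^2}$, and there are at most $n!\,G$ pairs of an ordering and a type. So for large $k$ there is a family $D_0$ of at most this size that contains a set of every ordinary type for every ordering.

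Let $D$ consist of all $k$-sets obtained from a member of $D_0$ by exchanging at most $d$ elements. By the choice of $\alpha$, for large $k$,
$$|D|\le|D_0|\,(en/d)^{2d}\le e^{bk}.$$

Given weights, order the elements by decreasing weight. We claim that every set $y$ of ordinary type weighs no more than some member of $D$.

Take $x\in D_0$ of the same type as $y$. For each initial segment $I$ of the ordering, $|x\cap I|\ge|y\cap I|-d$. Add to $x$ the $d$ heaviest elements outside $x$, and then delete the $d$ lightest elements of the result. The new set $x'$ belongs to $D$, and
$$|x'\cap I|=\min\bigl\{k,\ |I|,\ |x\cap I|+d\bigr\}\ge|y\cap I|$$
for every initial segment $I$. Hence, for each $j$, the $j$-th heaviest element of $x'$ weighs at least as much as the $j$-th heaviest element of $y$. This proves the claim.

*Comparison of the runs.* By the claim, the oracles of $D$ and $D\cup Y$ can give different answers to a call only if $Y$ has a member whose type is not ordinary. For fixed weights, apply Theorem 7.1 and Markov's inequality to each of the at most $G$ types. The probability of different answers is at most
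$$q_0=G\,e^{-\beta(b-h_\beta(t)-2\epsilon)k}.$$

Consider an algorithm that separates $t$ from $b$ with at most $Q$ calls, and fix its random choices. The calls that it makes on $D$ do not depend on $Y$. So with probability at least $1-Qq_0$ over $Y$, its run on $D\cup Y$ is identical to its run on $D$.

But $|D|\le e^{bk}$ and $|D\cup Y|\ge e^{tk}$, so the probabilities of the answer "large" on the two inputs differ by at least $1/3$. Averaging over the random choices gives $Qq_0\ge1/3$, that is,
$$Q\ge\frac1{3G}\,e^{\beta(b-h_\beta(t)-2\epsilon)k}.$$
The supremum of $\beta(b-h_\beta(t))$ over $0<\beta<1$ is $R(t,b)$. Since $G$ is polynomial in $k$ and $\epsilon$ is arbitrarily small, the theorem follows. ∎
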